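\documentclass[a4paper]{amsproc}
\usepackage{amsmath,amssymb,anysize,float}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GF}{\mathsf{GF}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sN}{\mathsf{N}}
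\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Large Roman generalised quadrangles have no hemisystem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Payne's Roman generalised quadrangle of order $(s^2,s)$, $s=3^h$, has no
hemisystem when $h\ge 363$. Hence the existence theorem of Bamberg, Giudici and Royle for
flock generalised quadrangles does not extend to all generalised quadrangles of order
$(s^2,s)$ with $s$ odd.
\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

Hemisystems go back to Segre's memoir \cite{Segre} of 1965, which studies the sets of lines
of the Hermitian surface $\mathsf{H}(3,q^2)$, $q$ odd, that cover all points equally often.
Unless it is empty or consists of all lines, such a set must contain exactly half of the
lines through each point, and it is then called a \textit{hemisystem}. Cameron, Goethals and
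Seidel \cite{CGS} showed that the same holds in any generalised quadrangle of order
$(s^2,s)$, $s$ odd, and each hemisystem yields a partial quadrangle and a strongly regular
graph \cite{CDG}. For forty years the only example was Segre's, with $q=3$. Then Cossidente
and Penttila \cite{CP} found a hemisystem of $\mathsf{H}(3,q^2)$ for all odd $q$, and
Bamberg, Giudici and Royle \cite{BGR} found one in every \textit{flock} generalised
quadrangle with $s$ odd. Their construction gives exponentially many inequivalent examples
\cite{BGRsmall}, and further families on the Hermitian surface appear in \cite{BLMX,KNS}.

It is natural to ask whether the word ``flock'' can be deleted from the theorem of
\cite{BGR}. In \cite{BGR,BGRsmall} the flock quadrangles are described as the only known
ones with these parameters, but there is one more infinite family, namely the \textit{Roman}
quadrangles of Payne \cite{Payne}, with $s$ a power of $3$. There is also a sporadic example
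with $s=3^5$ (see \cite{BLP,TTVM}). As far as we know, no generalised quadrangle of order
$(s^2,s)$, $s$ odd, has been shown to lack a hemisystem. We answer the question in the
negative.

\begin{theorem}\label{thm:intro}
Let $s=3^h$ with $h\ge 363$. Then the Roman generalised quadrangle of order $(s^2,s)$ has no
hemisystem.
\end{theorem}

The obstruction is a congruence, and it applies to much more than hemisystems.

\begin{theorem}\label{thm:norm}
Let $s=3^h$ with $h\ge 363$. Assign integers to the lines of the Roman generalised
quadrangle of order $(s^2,s)$ so that the integers on the lines through each point add up to
zero. Then the sum of their squares is divisible by $3$.
\end{theorem}

A hemisystem gives such an assignment with values $\pm1$, and the number of lines is
$(s+1)(s^3+1)\equiv1\pmod 3$. So Theorem \ref{thm:intro} follows from Theorem
\ref{thm:norm}. Together with \cite{BGR}, it shows that among the quadrangles listed above,
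with finitely many possible exceptions, those with a hemisystem are precisely the flock
quadrangles. It also shows that the existence of a hemisystem is not decided by the order,
and is not preserved by translation duality, since the Roman quadrangles arise by that
operation from the Ganley flock quadrangles. Some lower bound on $h$ is needed, as $h\le2$
gives flock quadrangles. We do not settle the cases $3\le h<363$ or the sporadic example.

In Section \ref{section:background} we describe the Roman quadrangles by means of eggs. In
Section \ref{section:lattice} we use the Fourier transform and Stickelberger's theorem to
reduce Theorem \ref{thm:norm} to a lower bound on the ternary digit sums of the exponents in
certain polynomials. This bound is proved in Section \ref{section:degree}, apart from one
calculation which is left to the Appendix. No computer calculation is involved. Our starting
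point is the weighted tight set in the appendix of \cite{BGR}. The operators of Section
\ref{section:lattice} are those of the Weil representation \cite{Weil}, and the use of
Stickelberger's theorem to obtain divisibility follows Ax \cite{Ax} and, for incidence
matrices, Chandler, Sin and Xiang \cite{CSX}. A congruence of a different kind was applied to
$m$-ovoids of elliptic quadrics in \cite{GMP}.

\section{Eggs and the Roman quadrangles}\label{section:background}

\subsection{Balanced functions}

From now on we work dually, in a generalised quadrangle of order $(s,s^2)$, and we refer to
\cite{FGQ} for the basic theory. An integer-valued function $f$ on the points is
\textit{balanced} if its sum over each line is zero. We write $\langle\ ,\ \rangle$ for the
standard inner product of functions on the points.

A balanced function lies in the eigenspace of the collinearity graph for the eigenvalue
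$-s^2-1$. It is shown in the appendix of \cite{BGR} that, for noncollinear points $X$ and
$Y$, the multiset made up of $\{X,Y\}^\perp$ and $s$ copies each of $X$ and $Y$ is orthogonal
to this eigenspace. Thus
\begin{equation}\label{eq:trace}
\sum_{Z\in\{X,Y\}^\perp}f(Z)=-s\bigl(f(X)+f(Y)\bigr).
\end{equation}

\begin{lemma}\label{lemma:vanish}
Let $f$ be balanced and let $M$ be a line. Then there is a balanced function $f'$ which
vanishes on $M$ and satisfies $\langle f',f'\rangle\equiv\langle f,f\rangle\pmod s$.
\end{lemma}

\begin{proof}
Take a line $L$ disjoint from $M$. For $X\in L$, let $X'$ be the point of $M$ collinear with
$X$, and let $v_X$ be the function which is $s$ at $X$, is $-1$ on $X^\perp\setminus L$, and
is $0$ elsewhere. The sum of $v_X$ over a line is $s$, $0$ or $-1$ according as the line
equals $L$, meets $L$ in a point, or misses $L$. So $g=\sum_X f(X')v_X$ is balanced, and
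$f'=f+g$ vanishes on $M$. For any balanced $f_1$ we have
$\langle v_X,f_1\rangle=(s+s^2)f_1(X)$, so $s$ divides both $\langle g,f\rangle$ and
$\langle g,g\rangle$.
\end{proof}

\subsection{The Roman quadrangles}

Let $s=3^h$, $F=\GF(s)$ and $U=F^2$, and let $\Tr$ denote the absolute trace. Fix a nonsquare
$m\in F$ and $\mu\in\GF(s^2)$ with $\mu^2=m$. The Ganley flock is given by the quadratic forms
$$K_\lambda(x)=\lambda x_1^2+\lambda^3x_1x_2-(m\lambda+m^{-1}\lambda^9)x_2^2\qquad(\lambda\in F)$$
on $U$, which depend additively on $\lambda$. For $\lambda\ne0$ put
\begin{equation}\label{eq:u}
u=u(\lambda,x)=x_1+\bigl(-\lambda^2+\mu^{-1}(\lambda^4-m)\bigr)x_2,\qquad \bar u=u^s.
\end{equation}
Since $\lambda^4\ne m$, the map $x\mapsto u$ is a bijection from $U$ to $\GF(s^2)$, and
$K_\lambda(x)=\lambda u\bar u$. In particular, $K_\lambda$ is anisotropic. Let
$B_\lambda(a,x)=K_\lambda(a+x)-K_\lambda(a)-K_\lambda(x)$, and define $\Theta(a,x)\in F$ by
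requiring that $\Tr(\lambda\Theta(a,x))=\Tr(B_\lambda(a,x))$ for all $\lambda\in F$. Then
$\Tr(\lambda\Theta(ta,a))=-\Tr(tK_\lambda(a))$ for $t\in F$. For $a\in U$, consider the
following subgroups of $V=F\times U\times F$:
\begin{align*}
E_a&=\{(t,ta,-\Theta(ta,a))\mid t\in F\},&T_a&=\{(t,x,y)\mid y=\Theta(a,x)+\Theta(ta,a)\},\\
E_\infty&=\{(0,0,y)\mid y\in F\},&T_\infty&=\{(0,x,y)\mid x\in U,\ y\in F\}.
\end{align*}
They form an \textit{egg}: any three of the $E_a$ are independent, and $T_a$ contains $E_a$
and meets every other $E_b$ trivially. (Both facts reduce to the injectivity of
$t\mapsto\Theta(tv,v)$ for $v\ne0$, and this map is adjoint to the bijection
$\lambda\mapsto-K_\lambda(v)$.) By \cite[8.7.1]{FGQ}, the objects in the table below, where
$a\in U\cup\{\infty\}$, form a generalised quadrangle $\cR$ of order $(s,s^2)$. Incidence is
containment, except that the points of $L_a$ are $(\infty)$ and the cosets of $T_a$.

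\begin{table}[H]
\begin{tabular}{ll|ll}
&Points&&Lines\\ \hline
(i)&elements of $V$&(a)&cosets of the $E_a$\\
(ii)&cosets of the $T_a$&(b)&symbols $L_a$\\
(iii)&a symbol $(\infty)$&&\\ \hline
\end{tabular}
\end{table}

The annihilators of the $T_a$ form the egg of the Ganley flock, and the point-line dual of
$\cR$ is the Roman quadrangle (see \cite{Payne,LP,TTVM}). So Theorem \ref{thm:norm} asserts
that $3$ divides $\langle f,f\rangle$ for every balanced function $f$ on $\cR$.

\subsection{Gauss sums and weights}

Let $\fO$ be the ring obtained from the $3$-adic integers by adjoining a primitive cube root
of unity $\zeta$ and the $(s^4-1)$-th roots of unity. It has uniformiser $\pi=\zeta-1$ and
residue field $k=\GF(s^4)$. We normalise the valuation by $\val\pi=1$, so that $\val s=2h$.
Let $\omega\colon k\to\fO$ be the Teichm\"uller map, and put $\psi(x)=\zeta^{\Tr(x)}$. For an
integer $e\ge0$ with ternary digits $e_0,e_1,\dots$, we write $|e|=\sum e_i$. Stickelberger's
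theorem \cite[Chapter 11]{BEW} states that for a subfield $\GF(3^n)$ of $k$, with its own
absolute trace, and for $0\le e<3^n-1$,
\begin{equation}\label{eq:stick}
\sum_{x\in\GF(3^n)^*}\omega(x)^{-e}\psi(x)\equiv-\frac{\pi^{|e|}}{\prod_i e_i!}\pmod{\pi^{|e|+1}}.
\end{equation}

The \textit{weight} of a polynomial is the largest value of $|n|$ over the exponents $n$
which occur in it. The weight of a function $F^*\to k$ is that of the polynomial of degree at
most $s-2$ representing it. Let $I$ be the $\fO$-span of the functions
$\lambda\mapsto\psi(\lambda y)-1$ on $F^*$, where $y\in F$. Its elements take values in
$\pi\fO$, and it is closed under multiplication by the additive characters of $F$.

\begin{lemma}\label{lemma:weight}
If $c\in I$ takes values in $\pi^d\fO$, then $\pi^{-d}c$ modulo $\pi$ has weight at most $d$.
\end{lemma}

\begin{proof}
Write $c=\sum_{n=0}^{s-2}a_n\omega^n$. As $s-1$ is a unit, each $a_n$ lies in $\pi^d\fO$, and
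$\val a_n\ge|n|$ by \eqref{eq:stick}. So $\pi^{-d}a_n\in\pi\fO$ whenever $|n|>d$.
\end{proof}

\section{A $3$-adic lattice for balanced functions}\label{section:lattice}

\subsection{The Fourier transform}

On functions $\phi(\lambda,x)$ from $F^*\times U$ to the field of fractions of $\fO$, we have
the following operators, where $t\in F$, $c\in F^*$ and $v\in U$:
\begin{gather*}
\cK_t\phi=\psi(tK_\lambda(x))\,\phi,\quad \cM_v\phi=\psi(B_\lambda(v,x))\,\phi,\quad
\cT_v\phi=\phi(\lambda,x+v),\quad \cD_c\phi=\phi(\lambda,cx),\\
\cF\phi=-s^{-1}\sum_{a\in U}\psi(B_\lambda(a,x))\,\phi(\lambda,a).
\end{gather*}
Let $\cL_0$ consist of those $\phi$ with $\phi(\,\cdot\,,x)\in I$ for all $x\in U$, and put
$$\cL=\{\phi\in\cL_0\mid \cF\cK_t\phi\in\cL_0\text{ for all }t\in F\}.$$

\begin{lemma}\label{lemma:invariant}
The $\fO$-module $\cL$ is invariant under $\cK_t$, $\cM_v$, $\cT_v$, $\cD_c$ and
$\cF^{\pm1}$. It contains $I$, regarded as a set of functions which do not depend on $x$.
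\end{lemma}

\begin{proof}
The first four operators preserve $\cL_0$, because $K_\lambda$ and $B_\lambda$ are additive
in $\lambda$. For $t\ne0$, anisotropy gives $\sum_a\psi(tK_\lambda(a))=-s$. Completing the
square, we obtain $\cF\cK_t1=\cK_{-1/t}1$ and
$\cF\cK_t\cF=\cK_{-1/t}\cD_{-1/t}\cF\cK_{-1/t}$. Moreover,
$$\cF^2=\cD_{-1},\quad \cF\cK_t\cD_c=\cD_{1/c}\cF\cK_{t/c^2},\quad
\cF\cK_t\cM_v=\cT_v\cF\cK_t,\quad \cF1=-s\delta,$$
where $\delta$ is the characteristic function of $x=0$. The claims follow, using
$\cT_v=\cF\cM_v\cF^{-1}$ for $\cT_v$.
\end{proof}

For $0\le e\le s^2-1$, let $[e]$ be the function $\omega(u)^e$, with $u$ as in \eqref{eq:u}
and $[0]=1$. For fixed $\lambda$, these are an $\fO$-basis of the $\fO$-valued functions on
$U$. So each $\phi\in\cL$ has a unique expansion $\phi=\sum_e c_e(\lambda)[e]$, and
$c_0=\phi(\,\cdot\,,0)\in I$.

\begin{lemma}\label{lemma:reduction}
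Suppose that $\val c_e(\lambda)>|e|/2$ for all $\phi\in\cL$, all $e$ and all $\lambda$. Then
$3$ divides $\langle f,f\rangle$ for every balanced function $f$ on $\cR$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:vanish}, we may assume that $f$ vanishes on $L_\infty$. Put
$f_\infty(a,y)=f(T_a+(0,0,y))$ for $a\in U$, and define
$$\phi(\lambda,a)=\sum_{y\in F}f_\infty(a,y)\psi(\lambda y),\qquad
\phi_t(\lambda,x)=\sum_{y\in F}f(t,x,y)\psi(\lambda y).$$
These sums vanish at $\lambda=0$, as we see from the lines $L_a$ and $E_\infty+(t,x,0)$.
Hence $\phi,\phi_t\in\cL_0$. Applying \eqref{eq:trace} to $(\infty)$ and $(t,x,y)$ gives
$$-sf(t,x,y)=\sum_{a\in U}f_\infty\bigl(a,\ y-\Theta(a,x)-\Theta(ta,a)\bigr).$$
Therefore $\phi_t=\cF\cK_{-t}\phi$, and so $\phi\in\cL$. Over the complex numbers,
$\cF\cK_{-t}$ is unitary for each $\lambda$, and Parseval's identity yields
$$\langle f,f\rangle=\frac{s+1}{s}\sum_{\lambda\in F^*}\sum_{x\in U}\phi(\lambda,x)\phi(-\lambda,x).$$
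Now $u$ is an even function of $\lambda$, and $\sum_x[e][e']$ vanishes unless $s^2-1$ divides
$e+e'$. In that case either $|e|+|e'|\ge4h$, or $e=e'=0$ and the sum is $s^2$. By hypothesis,
the sum over $x$ in the last display thus has valuation greater than $2h=\val s$.
\end{proof}

\subsection{Harmonic exponents}

We call $0,\dots,h-1$ the \textit{positions}. Put $u_{j,+}=u^{3^j}$ and
$u_{j,-}=\bar u^{3^j}$, so that $[e]=\prod_j\omega(u_{j,+})^{e_j}\omega(u_{j,-})^{e_{j+h}}$.
We say that $e$ is \textit{harmonic} if $e_je_{j+h}=0$ for every position $j$. Its
\textit{type} is then the word $\bn=(n_0,\dots,n_{h-1})$ with letters
$n_j=e_j+e_{j+h}\in\{0,1,2\}$. The harmonic exponents of type $\bn$ correspond to the choices
$\sigma$ of a sign $\sigma_j$ at each position with $n_j\ne0$, by means of
$[e]=\prod_j\omega(u_{j,\sigma_j})^{n_j}$.

By \eqref{eq:stick}, the operator $\sum_{t\in F^*}\omega(t)^{-3^j}\cK_t$ is a unit multiple of
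$$\kappa_j\colon\phi\mapsto\pi\,\omega(K_\lambda(x))^{3^j}\phi.$$
So $\kappa_j$ and $\Delta_j=\cF^{-1}\kappa_j\cF$ preserve $\cL$. To compute $\Delta_j$, put
$G(e)=\sum_{u\in\GF(s^2)^*}\omega(u)^e\psi(u)$ for $1\le e\le s^2-1$, and $G(0)=-s^2$. In all
cases
\begin{equation}\label{eq:G}
G(e)\equiv-\frac{\pi^{4h-|e|}}{\prod_{i<2h}(2-e_i)!}\pmod{\pi^{4h-|e|+1}}.
\end{equation}
For $e\ge1$ and $x\ne0$ we have $\cF[e]=-s^{-1}G(e)\,\omega(\lambda\bar u)^{-e}$, and $\cF[e]$
vanishes at $x=0$ if $0<e<s^2-1$. Also $\cF[0]=-s\delta$ and $\cF([0]-s^2\delta)=s(1-\delta)$.
It follows that $\Delta_j[0]=0$, and that for $e\ge1$,
\begin{equation}\label{eq:Delta}
\Delta_j[e]=\pi\,\frac{G(e)}{G(e')}\,\omega(\lambda)^{-3^j}[e'],\qquad
e'\equiv e-(s+1)3^j\pmod{s^2-1},\quad 0\le e'<s^2-1,
\end{equation}
except that when $e'=0$ we must replace $[0]$ by $[0]-s^2\delta=(1-s^2)[0]+s^2[s^2-1]$. The
scalar in \eqref{eq:Delta} has valuation $1+|e'|-|e|$. Note that $|e'|\ge|e|-2$, with
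equality if and only if $e_je_{j+h}\ne0$.

\begin{lemma}\label{lemma:project}
If $\phi\in\cL$, then the sum of the terms $c_e[e]$ with $e$ harmonic of a given type also
lies in $\cL$.
\end{lemma}

\begin{proof}
By \eqref{eq:Delta}, each $[e]$ is an eigenvector of $\kappa_j\Delta_j$. The eigenvalue lies
in $\fO$, does not depend on $\lambda$, and is a unit exactly when $e_je_{j+h}\ne0$. By the
Chinese remainder theorem, some polynomial over $\fO$ is $0$ on the unit eigenvalues and $1$
on the others. Applying this for every $j$, we may assume that only harmonic exponents occur
in $\phi$. Next, $\cD_c[e]=\omega(c)^e[e]$, so averaging over $c$ separates the residues of
$e\equiv\sum n_j3^j$ modulo $s-1$. This separates all types except $(0,\dots,0)$ and
$(2,\dots,2)$. Finally, $c_0[0]\in\cL$ by Lemma \ref{lemma:invariant}.
\end{proof}

\subsection{Admissible arrays}

Choose $\nu\in k$ with $\nu^2=\mu$, and consider the following functions on $F^*$:
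$$z_j=(\lambda/\nu)^{3^j},\qquad \rho_{j,\pm}=-z_j^2\pm(z_j^4-1).$$
Then $u_{j,\pm}=x_1^{3^j}+\mu^{3^j}\rho_{j,\pm}x_2^{3^j}$. The values of $\rho_{j,+}$ and
$\rho_{j,-}$ are everywhere distinct, and both functions satisfy
$\rho^2=z_j^2\rho+1+z_j^8$.

\begin{definition}\label{defn:admissible}
Let $\phi\in\cL$ take values in $\pi^d\fO$ and involve only harmonic exponents of type $\bn$.
Let $c_\sigma\colon F^*\to k$ be the reductions modulo $\pi$ of the coefficients of
$\pi^{-d}\phi$. We call the family $(c_\sigma)$ \textbf{admissible} of type $\bn$ and
\textbf{degree} $d$, and we say the same of the array $R$ with entries
$$\sum_\sigma c_\sigma\prod_j\rho_{j,\sigma_j}^{\,i_j}\qquad(0\le i_j\le n_j).$$
\end{definition}

The admissible families of a given type and degree form a vector space over $k$, and the
array is zero only if the family is.

\begin{lemma}\label{lemma:ops}
Each of the following operations, where $i\in\{0,1\}$, takes an admissible family of degree
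$d$ to an admissible family of the degree stated.
\begin{enumerate}
\item[(D)] If $n_j\ge1$, multiply $c_\sigma$ by $\rho_{j,\sigma_j}^{\,i}$ and lower $n_j$ by
one, summing over $\sigma_j$ if $n_j$ becomes $0$. The degree is $d$.
\item[(X)] If $n_j\le1$, raise $n_j$ by one and multiply $c_\sigma$ by
$z_j\rho_{j,-\sigma_j}^{\,i}$. (If $n_j$ was $0$, both values of $\sigma_j$ start from the
same function.) The degree is $d+1$.
\item[(A)] If $(n_j,n_{j+1})=(2,1)$, change these letters to $(1,0)$, and take
$z_j^{-2}c_{-\tau,\tau}$ as the new function with $\sigma_j=\tau$. Here the subscripts are
the old signs at $j$ and $j+1$, and the other signs are unchanged. The degree is $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we apply an operator preserving $\cL$, and then project onto the new type by
Lemma \ref{lemma:project}. Nonzero constant factors may be ignored. Let $v=(1,0)$ if $i=0$,
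and $v=(0,1)$ if $i=1$.

For (D), use $\sum_{t\in F^*}\omega(t)^{-3^j}\cT_{tv}$. Modulo $\pi$, this extracts the
coefficient of $t^{3^j}$ from
$\prod_l\bigl(u_{l,\sigma_l}(x)+t^{3^l}u_{l,\sigma_l}(v)\bigr)^{n_l}$, which has degree at
most $s-1$ in $t$. This coefficient is $n_ju_{j,\sigma_j}(v)$ times the monomial with $n_j$
lowered.

For (X), use $\sum_{t\in F^*}\omega(t)^{-3^j}\cM_{tv}$. Up to a unit, this is multiplication
by $\pi\,\omega(B_\lambda(v,x))^{3^j}$, and
$B_\lambda(v,x)^{3^j}=\lambda^{3^j}\bigl(u_{j,-}(v)u_{j,+}(x)+u_{j,+}(v)u_{j,-}(x)\bigr)$.

For (A), use $\Delta_j^2$. Let $e''$ be harmonic of the new type, with sign $\tau$ at $j$.
Then $e=e''+2(s+1)3^j$ (modulo $s^2-1$) is harmonic of the old type with signs $(-\tau,\tau)$,
because $u_{j,\tau}\,(u_{j,+}u_{j,-})^2=u_{j,-\tau}^2u_{j+1,\tau}$. By \eqref{eq:Delta}, the
coefficient of $[e'']$ in $\Delta_j^2\phi$ is that of $[e]$ in $\phi$, multiplied by
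$\omega(\lambda)^{-2\cdot3^j}\pi^2G(e)/G(e'')$. As $|e|=|e''|+2$, congruence \eqref{eq:G}
shows that $\pi^2G(e)/G(e'')$ is a unit whose residue does not depend on the signs.
\end{proof}

When a position $j$ is understood, $R_i$ denotes the subarray of $R$ with $i_j=i$. A
\textit{column} of $R$ at $j$ is a pair $(f,f')=(R_i,R_{i+1})$ with $0\le i<n_j$, and its
\textit{companion} is
$$g=\frac{f'+z_j^2f}{z_j^4-1}.$$

\begin{lemma}\label{lemma:arrays}
Let $R$ be an admissible array of degree $d$, let $j$ be a position, and put $y=z_j$.
\begin{enumerate}
\item[(i)] Each $R_i$ is admissible of degree $d$, with $n_j$ replaced by $0$. Every entry of
$R$ has weight at most $d$. If $n_j=2$, then
\begin{equation}\label{eq:harmonic}
R_2=z_j^2R_1+(1+z_j^8)R_0.
\end{equation}
\end{enumerate}
Now let $(f,f')$ be a column at $j+1$, with companion $g$. The arrays in (ii) and (iii) have
$n_j$ and $n_{j+1}$ replaced by $0$.
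\begin{enumerate}
\item[(ii)] If $n_j=0$, then the following are admissible of degree $d+2$:
$$X=-y^2f+(y^4-1)g,\qquad Y=(1-y^4+y^8)f+(y^6-y^2)g.$$
\item[(iii)] If $n_j=2$, and $W=(g_1+y^2g_0)/(y^4-1)$, then the following are admissible of
degree $d$:
$$Z=y^{-2}(f_0-W),\qquad Z'=f_0+W+y^{-2}\bigl((y^4-1)g_0-f_1\bigr).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from (D), Lemma \ref{lemma:weight} and the quadratic equation for
$\rho_{j,\pm}$. For the rest, (D) allows us to assume that $n_{j+1}=1$. We suppress the other
positions, and write $\tau$ for the sign at $j+1$.

In (ii) we have $f=\sum c_\tau$ and $g=\sum\tau c_\tau$. Apply (X) twice at $j$, then (A),
and then (D) with $i=0$. This shows that $\sum\rho_{j,\tau}^{\,l}c_\tau$ is admissible of
degree $d+2$ for $l=1,2$, and these sums are $X$ and $Y$.

In (iii), write $\sigma$ for the sign at $j$. Then
$$f_0=\sum c_{\sigma,\tau},\quad g_0=\sum\tau c_{\sigma,\tau},\quad
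f_1+y^2f_0=(y^4-1)\sum\sigma c_{\sigma,\tau},\quad W=\sum\sigma\tau c_{\sigma,\tau}.$$
Hence $Z=2y^{-2}\sum_\tau c_{-\tau,\tau}$ and
$Z'=2y^{-2}\sum_\tau\rho_{j,\tau}c_{-\tau,\tau}$, which are admissible by (A) and (D).
\end{proof}

The next theorem is proved in Section \ref{section:degree}.

\begin{theorem}\label{thm:degree}
Let $h\ge363$. If a nonzero admissible array has type $\bn\ne(0,\dots,0)$ and degree $d$,
then $d>\half(n_0+\dots+n_{h-1})$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:norm}, given Theorem \ref{thm:degree}]
Suppose that the hypothesis of Lemma \ref{lemma:reduction} fails. Choose $\phi\in\cL$, $e$
and $\lambda$ with $\val c_e(\lambda)\le|e|/2$ and $|e|$ as small as possible. If
$e_je_{j+h}\ne0$, then by \eqref{eq:Delta} the coefficient of $[e']$ in $\Delta_j\phi$ has
valuation $\val c_e(\lambda)-1$, while $|e'|=|e|-2$. This contradicts minimality. So $e$ is
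harmonic, of type $\bn$ say, and $e\ne0$ because $c_0\in I$. Project $\phi$ onto type $\bn$,
and let $d$ be the least valuation of a value of a remaining coefficient. We obtain a nonzero
admissible array of degree $d\le|e|/2=\half\sum n_j$, contrary to Theorem \ref{thm:degree}.
\end{proof}

\section{A lower bound on the degree}\label{section:degree}

Fix a type $\bn$. We will read its letters from left to right, removing one ternary digit
from the exponents at each step, and show that the digits removed are too large for the
degree to be small. Nothing in Section \ref{section:lattice} changes if we use $h$ other
consecutive integers as positions, since this merely shifts the digits of all exponents
cyclically. So we are free to rotate the word $\bn$ before we begin.

\subsection{Slices}

Write each function on $F^*$ as a polynomial in $z_0$ of degree at most $s-2$. From now on we
treat $z_0$ as an indeterminate, with $z_j=z_0^{3^j}$. An array can be written uniquely as
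$R=\sum_{l<3^j}z_0^lR\langle l\rangle$, where the \textit{slices} $R\langle l\rangle$ are
arrays of polynomials in $z_j$.

Let $\cA_j(b)$ be the $k$-span of the slices $R\langle l\rangle$, where $0\le l<3^j$ and $R$
is admissible of type $(0,\dots,0,n_j,\dots,n_{h-1})$ and of degree at most $b+|l|$. Define
$\cB_j(b)$ in the same way, but with $n_j$ also replaced by $0$. Both spaces increase with
$b$. An array of rational functions of $z_j$ can be written uniquely as
$$R=R^{(0)}+z_jR^{(1)}+z_j^2R^{(2)},$$
where the \textit{components} $R^{(a)}$ are arrays of rational functions of $z_{j+1}$.
Columns, companions and the arrays $X,Y,Z,Z'$ are defined by the same formulae as before, now
read as rational functions.

\begin{lemma}\label{lemma:slices}
\ \begin{enumerate}
\item[(i)] The entries of an element of $\cA_j(b)$ or $\cB_j(b)$ have weight at most $b$ as
polynomials in $z_j$. If $R\in\cA_j(b)$ then $R_i\in\cB_j(b)$, and if $R\in\cB_j(b)$ then
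$R^{(a)}\in\cA_{j+1}(b-a)$.
\end{enumerate}
If $b\le2(h-j)-10$, then the following also hold, with (iii) and (iv) applying to each column
at $j+1$.
\begin{enumerate}
\item[(ii)] If $n_j=2$, then every $R\in\cA_j(b)$ satisfies \eqref{eq:harmonic}.
\item[(iii)] If $R\in\cB_j(b)$, then $X^{(a)},Y^{(a)}\in\cB_{j+1}(b+2-a)$.
\item[(iv)] If $n_j=2$ and $R\in\cA_j(b)$, then $Z^{(a)},Z'^{(a)}\in\cB_{j+1}(b-a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from Lemma \ref{lemma:arrays}(i). For the rest we may assume that
$b\ge0$, and it suffices to show that the formulae of Lemma \ref{lemma:arrays} pass to the
slice $l$ when $d\le b+|l|$. After denominators are cleared, they are linear relations among
functions of weight at most $b+|l|+2$, whose coefficients are polynomials in $z_j$ of degree
at most $26$. The relations hold modulo $z_0^{s-1}-\nu^{1-s}$. Reduction modulo this
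polynomial adds $1$ to an exponent modulo $3^j$. So it can affect the slice $l$ only if one
of the functions contains a monomial $z_0^n$ with $n+26\cdot3^j\ge s-1$ and with $n$
congruent to $l$ or $l-1$ modulo $3^j$. But then the top $h-j-3$ digits of $n$ all equal $2$,
and $|n|\ge|l|-1+2(h-j-3)>b+|l|+2$, which is impossible.
\end{proof}

Put $z=z_j$ and $w=z_{j+1}$. A column at $j$ satisfies $f'=-z^2f+(z^4-1)g$, that is,
\begin{equation}\label{eq:column}
\begin{aligned}
f'^{(0)}&=-wf^{(1)}+w^2g^{(2)}-g^{(0)},\\
f'^{(1)}&=-wf^{(2)}+wg^{(0)}-g^{(1)},\\
f'^{(2)}&=-f^{(0)}+wg^{(1)}-g^{(2)}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lemma:triples}
Let $R=(R_0,R_1,R_2)$ satisfy \eqref{eq:harmonic}. Put $f=R_0$, and let $g$ and $g'$ be the
companions of the first and second columns.
\begin{enumerate}
\item[(i)] We have $g'=(z^4-1)f-z^2g$ and $R_2^{(2)}=R_0^{(2)}+R_1^{(0)}+w^2R_0^{(0)}$.
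\item[(ii)] If $R$ has only the component $a$, then $R=z^a(1,-w^2,1)\alpha$ with
$\alpha=R_0^{(a)}$.
\item[(iii)] If $R\ne0$, $R^{(2)}=0$, $f^{(0)}=g^{(2)}$ and $f^{(1)}=-wg^{(2)}$, then
$\gamma=g^{(1)}$ is nonzero, $R_0^{(1)}=w^2\gamma$ and $R_1^{(1)}=-\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow directly from \eqref{eq:harmonic}. In (iii), the last line of
\eqref{eq:column} gives $f^{(0)}=g^{(2)}=-w\gamma$, and so $f^{(1)}=w^2\gamma$. By (i),
$R_1^{(0)}=w^3\gamma$. The first two lines of \eqref{eq:column} now give $g^{(0)}=0$ and
$R_1^{(1)}=-\gamma$. If $\gamma=0$ then $f=g=0$, whence $R=0$.
\end{proof}

\subsection{States and moves}

We say that $R\in\cA_j(b)$ has \textit{flag} $1$ if $zg\in\cB_j(b+1)$ for each of its columns
at $j$, and \textit{flag} $0$ if in addition $z^2f-g\in\cB_j(b)$ for each of them. Every
element has flag $2$.

\begin{lemma}\label{lemma:top}
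Let $0\ne R\in\cB_j(b)$ with $b\le2(h-j)-10$, and let $a$ be the largest index with
$R^{(a)}\ne0$. Then $R^{(a)}\in\cA_{j+1}(b-a)$ has flag $a$.
\end{lemma}

\begin{proof}
Take a column of $R$ at $j+1$, and apply Lemma \ref{lemma:slices}(iii). The companion of the
corresponding column of $R^{(a)}$ is $g^{(a)}$. If $a=1$, then
$X^{(2)}=-f^{(0)}+z_{j+1}g^{(1)}$, and both $X^{(2)}$ and $f^{(0)}$ lie in $\cB_{j+1}(b)$. If
$a=0$, then $X^{(1)}=z_{j+1}g\in\cB_{j+1}(b+1)$ and $Y^{(2)}=z_{j+1}^2f-g\in\cB_{j+1}(b)$.
\end{proof}

\begin{definition}
We define six \textbf{states} at \textbf{stage} $j$ with \textbf{budget} $b$. Each asserts
that there is a nonzero array $R$ with the property shown, where $z=z_j$.
\begin{center}
\begin{tabular}{ll}
$\sP_a$ $(a=0,1,2)$:&$R\in\cA_j(b)$ has flag $a$;\\
$\sO$:&$R,\ z^2R\in\cA_j(b+1)$;\\
$\sO_0$:&$R,\ z^2R\in\cA_j(b+1)$, and both have flag $0$;\\
$\sN$:&$R\in\cA_j(b+1)$ and $zR\in\cA_j(b)$.
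\end{tabular}
\end{center}
\end{definition}

Every state implies $\sP_2$ or $\sO$ with the same budget. By Lemma \ref{lemma:slices}(i), no
state holds with a negative budget, since $R$ and $z^2R$ cannot both be constant.

\begin{lemma}\label{lemma:moves}
Suppose that a state $S$ holds at stage $j$ with budget $b\le2(h-j)-11$. Then for some pair
$(\ell,S')$ in row $S$ and column $n_j$ of Table \ref{tab:moves}, the state $S'$ holds at
stage $j+1$ with budget $b-\ell$.
\end{lemma}

\begin{table}[H]
\begin{tabular}{c|l|l|l}
&$n_j=0$&$n_j=1$&$n_j=2$\\ \hline
$\sP_2$&$(0,\sP_0),(1,\sP_1),(2,\sP_2)$&$(0,\sP_0)^*,(1,\sP_1),(2,\sP_2)$&$(1,\sO_0)^*,(1,\sP_1)^*,(2,\sP_2)$\\
$\sO_0$&$(0,\sP_1)^*,(1,\sP_2)$&$(1,\sP_2)$&$(1,\sP_2)^*$\\ \hline
$\sP_0$&$(0,\sP_0)^*,(1,\sP_1),(2,\sP_2)$&$(1,\sP_1)^*,(2,\sP_2)$&$(2,\sO)^*,(2,\sP_2)$\\ \hline
$\sO$&$(0,\sP_1),(1,\sP_2)$&$(0,\sP_1)^*,(1,\sP_2)$&$(1,\sO)^*,(1,\sP_2)$\\ \hline
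$\sP_1$&$(0,\sP_0),(1,\sP_1),(2,\sP_2)$&$(1,\sO_0),(1,\sP_1),(1,\sP_2)$&$(1,\sN)^*,(1,\sP_1)^*,(2,\sP_2)$\\
$\sN$&$(1,\sP_1),(1,\sP_2)$&$(1,\sP_1),(1,\sP_2)$&$(1,\sP_1)^*,(2,\sO),(2,\sP_2)$\\ \hline
\end{tabular}
\medskip
\caption{The moves. The stars and the four blocks of rows are used in Section \ref{count}.}
\label{tab:moves}
\end{table}

\begin{proof}
By Lemma \ref{lemma:top}, a nonzero element of $\cB_j(b)$, or of $\cA_j(b)$, whose last
nonzero component is the $a$-th gives $(a,\sP_a)$. Also, $(2,\sP_2)$ implies $(1,\sP_2)$.
This deals with the rows $\sP_0,\sP_1,\sP_2$ when $n_j=0$, and with row $\sP_2$ when $n_j=1$.
We take the other cases in turn.

\emph{Rows $\sP_2$ and $\sP_1$, with $n_j=2$.} We may assume that $R$ has only the component
$0$, so $R=(1,-w^2,1)\alpha$. Lemma \ref{lemma:top}, applied to $R_0$ and $R_1$, gives
$(1,\sO_0)$. The second column has companion $-(z^4+1)\alpha$. So if $R$ has flag $1$, then
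$(z^2w+z)\alpha\in\cB_j(b+1)$. Hence $w\alpha\in\cA_{j+1}(b-1)$, which gives $(1,\sN)$.

\emph{Rows $\sP_1$ and $\sP_0$, with $n_j=1$.} Again we may assume that $R=(f,f')$ has only
the component $0$. Flag $1$ gives $g^{(1)}=(zg)^{(2)}\in\cA_{j+1}(b-1)$, so we have
$(1,\sP_2)$ unless $g^{(1)}=0$. If $g^{(1)}=0$, then \eqref{eq:column} gives $f=-g^{(2)}$ and
$f'=-w^2f$, and we have $(1,\sO_0)$. If $R$ has flag $0$, consider $z^2f-g\in\cB_j(b)$. Its
components $1$ and $2$ are $-g^{(1)}$ and $f-g^{(2)}$. If both vanished we would have
$f=-f$, and so $R=0$. Thus we have $(1,\sP_1)$ or $(2,\sP_2)$.

\emph{Row $\sP_0$, with $n_j=2$.} We have $(2,\sP_2)$ unless $R$, $z^2f-g$ and $z^2R_1-g'$
all have component $2$ equal to zero. By \eqref{eq:column} and Lemma \ref{lemma:triples}(i),
$$(z^2f-g)^{(2)}=f^{(0)}-g^{(2)},\qquad (z^2R_1-g')^{(2)}=w(f^{(1)}+wg^{(2)})+f^{(2)}.$$
So Lemma \ref{lemma:triples}(iii) applies, and $\gamma,w^2\gamma\in\cA_{j+1}(b-1)$. This is
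$(2,\sO)$.

\emph{Rows $\sO$ and $\sO_0$.} If $R^{(2)}$ or $R^{(0)}=(z^2R)^{(2)}$ is nonzero, we have
$(1,\sP_2)$. Otherwise $R=zR^{(1)}$, and Lemma \ref{lemma:top} gives $(0,\sP_1)$. If $n_j=2$,
then Lemma \ref{lemma:triples}(ii) gives $(1,\sO)$. Now suppose that $n_j\ge1$ and that $R$
and $z^2R$ have flag $0$. Take a nonzero column of $R$. Then $z^2f-g$ and $z^4f-z^2g$ lie in
$\cB_j(b+1)$, and their components $2$ are $-g^{(2)}$ and $wf^{(1)}-g^{(0)}$. If both
vanished, then \eqref{eq:column} with $f'^{(0)}=f'^{(2)}=0$ would give $f=g=0$. So we have
$(1,\sP_2)$.

\emph{Row $\sN$.} From $zR\in\cA_j(b)$ we get $(1,\sP_1)$ or $(2,\sP_2)$, unless
$R=z^2R^{(2)}$. In that case $R\in\cA_j(b+1)$ gives $(1,\sP_2)$, and if $n_j=2$ it gives
$(2,\sO)$ by Lemma \ref{lemma:triples}(ii).
\end{proof}

On a run of twos, these moves may lower the budget by only one per letter, which is just too
little. The following lemma, proved in the Appendix, supplies the rest.

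\begin{lemma}\label{lemma:long}
Suppose that some state holds at stage $j$ with budget $b\le2(h-j)-16$, and that
$n_j=\dots=n_{j+5}=2$. Then $\sP_2$ or $\sO$ holds at stage $j+6$ with budget $b-7$.
\end{lemma}

\subsection{The proof of Theorem \ref{thm:degree}}\label{count}

Suppose that there is a nonzero admissible array of nonzero type $\bn$ and degree
$d\le\half\sum n_j$. Then $\sP_2$ holds at stage $0$ with budget $d$. Put
$\Phi(\sP_0)=\half$, $\Phi(\sO)=-\half$, and $\Phi(S)=0$ for the other four states. The
\textit{slack} of a state $S$ at stage $j$ with budget $b$ is
$$\varepsilon=\half(n_j+\dots+n_{h-1})-b+\Phi(S).$$
Initially $\varepsilon\ge0$. A move $(\ell,S')$ changes the slack by
$\ell+\Phi(S')-\Phi(S)-n_j/2$. Inspection of Table \ref{tab:moves} shows that this change is
$0$ for the starred moves, and at least $\half$ for all the others. A starred move never
passes to a higher block of rows in the table. If it stays in its block, then it reads the
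letter $0$ in the block of $\sP_0$, and the letter $2$ in the other three blocks. The
\textit{long move} of Lemma \ref{lemma:long}, made from any state but $\sP_0$, increases the
slack by at least $\half$.

Suppose first that $\bn$ has six cyclically consecutive zeros. Rotate it so that $n_0$ and
the last five letters are $0$. For $j\le h-6$, a state with $\varepsilon\ge0$ has
$b\le h-j-5\le2(h-j)-11$. So we can apply Lemma \ref{lemma:moves} until we reach stage $h-5$,
where $0\le b=\Phi(S)-\varepsilon$. The first move adds at least $\half$ to the slack, with
equality only for $(0,\sP_0)$. Hence the first move is $(0,\sP_0)$, all later moves are
starred, and the last state is $\sP_0$. So we never leave $\sP_0$, and every letter is $0$.
This contradicts our assumption on $\bn$.

Now suppose that $\bn$ does not have six cyclically consecutive zeros. As long as
$\varepsilon<6$, make the long move if the state is not $\sP_0$ and the next six letters are
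twos, and apply Lemma \ref{lemma:moves} otherwise. A sequence of consecutive starred moves
changes block at most three times, and stays in each block for at most five moves. So it has
length at most $23$. Therefore the slack grows by at least $\half$ in every $29$ stages, and
it reaches $6$ by stage $348$. All these moves are permitted, because they start at stages
$j\le347\le h-16$, where $b\le h-j\le2(h-j)-16$.

Once $\varepsilon\ge6$, we have $0\le b\le h-j-6$. This gives both $j\le h-6$ and
$b\le2(h-j)-11$. So Lemma \ref{lemma:moves} applies, and at the next stage we again have
$\varepsilon\ge6$. Thus the stage increases indefinitely while remaining at most $h-6$, which
is absurd. This proves Theorem \ref{thm:degree}, and with it Theorems \ref{thm:norm} and
\ref{thm:intro}.\qed

\begin{remark}\
\begin{enumerate}
\item The particular forms $K_\lambda$ enter through the expression for $\rho_{j,\pm}$. For
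the classical quadrangle the corresponding functions are constant, and the analogue of
Theorem \ref{thm:degree} is false, as it must be by \cite{CP}.
\item The bound $363$ comes from cutting the cycle of positions and from the slow growth of
the slack. We have not tried to optimise it, and we do not know whether Theorem
\ref{thm:norm} holds for all $h\ge3$.
\end{enumerate}
\end{remark}

\section{Appendix: A proof of the long move}

We prove Lemma \ref{lemma:long}. The bound on $b$ ensures that Lemma \ref{lemma:slices}
applies at stage $j+i$ with budgets up to $b-i+1$, for $i\le5$. Suppose that the conclusion
fails. By Lemma \ref{lemma:moves}, the letter $2$ takes $\sP_2$ or $\sO$ to $\sP_2$ or $\sO$
and lowers the budget by at least one. So for $0\le i\le6$, neither of these states holds at
stage $j+i$ with budget $b-i-1$. With $\cP_i=\cA_{j+i}(b-i)$ and $\cS_i=\cA_{j+i}(b-i+1)$,
this says:
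\begin{enumerate}
\item[(a)] $\cA_{j+i}(b-i-1)=0$;
\item[(b)] if $R$ and $z_{j+i}^2R$ both lie in $\cP_i$, then $R=0$.
\end{enumerate}
When working with $\cP_i$ or $\cS_i$, we put $y=z_{j+i}$, $z=y^3$ and $w=z^3$. Suppose that
$R=(1,-z^2,1)A$, where $A$ is an array over $k(z)$, and take a column $(f,f')$ of $A$ with
companion $g$. Then the formulae of Lemma \ref{lemma:arrays}(iii) become
\begin{equation}\label{eq:Zspecial}
W=-y^2g,\qquad Z=y^{-2}f+g,\qquad Z'=(1+y^4)f-y^{-2}g.
\end{equation}

\emph{Step 1. If $i\le4$, then every $R\in\cP_i$ has only the component $0$.}
By (a) we have $R^{(2)}=0$. So Lemma \ref{lemma:triples}(i) lets us write $R_0=A+yB$ and
$R_1=-z^2A+yC$, where $A\in\cS_{i+1}$ and $B,C\in\cP_{i+1}$. By (a) again,
$B^{(2)}=C^{(2)}=0$. For $H\in\{B,C\}$, let $f_H$ be the first member of the first column of
$H$, let $g_H$ be the companion of that column, and put $\tilde g_H=g_H/(z^4-1)$. By
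\eqref{eq:Zspecial}, $A$ contributes nothing to $Z^{(2)}$ or $Z'^{(2)}$. The contribution of
$B$ and $C$ to $W$ is $(y^3+y^7+y^{11})\tilde g_B+(y+y^5+y^9)\tilde g_C$, and so
$$Z^{(2)}=z^{-1}(f_B-\tilde g_C)-z\tilde g_B,\qquad
Z'^{(2)}=z\tilde g_C+z^{-1}(\tilde g_B-f_C).$$
Let $Z_*$ and $Z'_*$ be the corresponding arrays for the second column. By Lemma
\ref{lemma:triples}(i), they are obtained by replacing each pair $(f,\tilde g)$ with
$\bigl(-z^2f+(z^8+z^4+1)\tilde g,\ f-z^2\tilde g\bigr)$. This gives
$$Z_*^{(2)}-Z'^{(2)}=z(f_B+z^2g_B),\qquad Z^{(2)}-Z_*'^{(2)}=z(f_C+z^2g_C).$$
By Lemma \ref{lemma:slices}(iv), both arrays lie in $\cB_{j+i+1}(b-i-2)$, so their components
$1$ and $2$ vanish by (a). That is, $f_H^{(0)}=-wg_H^{(1)}$ and $f_H^{(1)}=-wg_H^{(2)}$. The
last line of \eqref{eq:column} then gives $g_H^{(2)}=f_H^{(0)}$. If $H\ne0$, then Lemma
\ref{lemma:triples}(iii) provides a nonzero $\gamma$ with $\gamma,w^2\gamma\in\cP_{i+2}$,
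contrary to (b). Hence $B=C=0$.

\emph{Step 2. If $i\le2$, then $\cP_i=0$.}
Let $R\in\cP_i$. By Step 1, $R=(1,-z^2,1)A$ with $A\in\cS_{i+1}$. By \eqref{eq:Zspecial} and
Lemma \ref{lemma:slices}(iv), each column of $A$ satisfies
$$g\in\cB_{j+i+1}(b-i),\qquad z^{-1}f,\ \ zf-z^{-1}g\in\cB_{j+i+1}(b-i-1).$$
Hence $f^{(2)},g^{(2)}\in\cP_{i+2}$, and (a) gives $f^{(0)}=0$ and $wf^{(1)}=g^{(0)}$. Now
let $(f,f')$ be the first column, and apply the last two equations also to the second column,
whose companion $g'$ has $g'^{(0)}=w^2f^{(2)}-wg^{(1)}$. By \eqref{eq:column}, the equation
$f'^{(0)}=0$ becomes $g^{(0)}=-w^2g^{(2)}$, and $wf'^{(1)}=g'^{(0)}$ becomes
$g^{(0)}=-f^{(2)}$. So $f^{(2)}=w^2g^{(2)}$, and (b) forces $g^{(2)}=0$. It follows that
$f=0$, $g=z\gamma$ and $f'=(z^5-z)\gamma$, where $\gamma=g^{(1)}$.

The components $1$ and $2$ of $f'$ show that $\gamma\in\cS_{i+2}$ and $w\gamma\in\cP_{i+2}$.
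By Step 1, $w\gamma$ has only the component $0$, so $\gamma$ has only the component $2$. By
Lemma \ref{lemma:triples}(ii), $\gamma=w^2(1,-w^6,1)\alpha$, where $\alpha$ and $w^6\alpha$
lie in $\cP_{i+3}$. Now (b) gives $\alpha=0$, and so $R=0$.

\emph{Step 3. The contradiction.}
Since $\cP_0=0$, the state $\sO$ holds at stage $j$ with budget $b$. So there is a nonzero
$R$ with $R,y^2R\in\cS_0$. Since $\cP_1=0$, this array has only the component $1$, and
$R=y(1,-z^2,1)A$ with $A,z^2A\in\cS_1$. Since $\cP_2=0$, we obtain in the same way
$A=z(1,-w^2,1)\alpha$ with $\alpha\ne0$. The first column of $A$ has $f=z\alpha$ and
$g=-z^3\alpha$. Multiplying \eqref{eq:Zspecial} by $y$, we find that the array $Z'$ belonging
to $R$ is $(y^4+2y^8)\alpha$. By Lemma \ref{lemma:slices}, $z^2\alpha\in\cB_{j+1}(b-1)$, and
hence $\alpha\in\cA_{j+2}(b-3)$. This contradicts (a), and Lemma \ref{lemma:long} is
proved.\qed

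\end{document}
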